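\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Spec}{Spec}

\title[Bounds for geometrically integral del Pezzo surfaces]{A short proof of the bounds for geometrically integral del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a stronger form of the theorem of Bernasconi and Martin on the irregularity of geometrically integral normal del Pezzo surfaces. If such a surface is Gorenstein and irregular, then the characteristic is $2$, the irregularity and the Picard rank are $1$, and the degree is at most $2$. The proof differentiates with respect to a constant and counts sections of a line bundle on $\PP^1$.

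We also shorten the proof of their boundedness theorem for canonical and $\varepsilon$-klt del Pezzo surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p\geq 0$. Del Pezzo surfaces over non-closed fields enter the Minimal Model Program (MMP) as generic fibres of Mori fibre spaces. When $p>0$ the fields in question are usually imperfect, and a normal del Pezzo surface $X$ may cease to be normal over $\kb$. Its \emph{irregularity} $h^1(X,\cO_X)$ then need not vanish. Schr\"oer \cite{Sch07} found a canonical example and Maddock \cite{Mad16} a regular one, both geometrically integral, with $p=2$ and $h^1(X,\cO_X)=K_X^2=1$.

Over $\kb$, Reid \cite{Rei94} constructed integral Gorenstein del Pezzo surfaces of arbitrarily large irregularity. The problem is thus to see why so few of them come from normal surfaces. Our main purpose is to give a short proof of the following answer.

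\begin{theorem}\label{thm:irr}
Let $X$ be a geometrically integral normal Gorenstein del Pezzo surface over $k$ with $h^1(X,\cO_X)\neq 0$. Then $k$ is imperfect of characteristic $2$, and
\[
\rho(X)=1,\qquad h^1(X,\cO_X)=1,\qquad K_X^2\leq 2.
\]
\end{theorem}

This contains the theorem of Bernasconi and Martin \cite[Theorem 1.1]{BM24}. They assume that $X$ is a local complete intersection, and they allow one further case, in which $p=3$, $h^1(X,\cO_X)=2$, $K_X^2=1$ and $X$ is not canonical. Theorem~\ref{thm:irr} shows that this case is empty.

The proof in \cite{BM24} starts from Reid's classification, as ours does. It goes on to bound the Frobenius length of non-normality, deduces global generation of anti-pluricanonical sheaves, and compares the resulting estimates with Maddock's inequality for $\alpha$-torsors. The remaining cases require more torsors, the base locus of $|-2K_X|$ and an MMP. Tanaka \cite{Tan26} has recently used torsors to describe irregular \emph{regular} del Pezzo surfaces without assuming geometric integrality. His examples show that Theorem~\ref{thm:irr} fails without that assumption.

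We replace all of these steps with the Leibniz rule. Let $Y$ be the normalisation of $\Xb=X_{\kb}$. Differentiation with respect to a suitable inseparable constant preserves the functions on a base change of $X$, but not those on its normalisation, and the poles it creates are bounded by the conductor. Taking polar parts embeds $\cO_Y/\cO_{\Xb}$ in a line bundle of degree at most $2/K_X^2$ on $\PP^1$. This gives at once
\[
h^1(X,\cO_X)\cdot K_X^2\leq 2,
\]
and a few more lines finish the proof.

The ingredients have a history. The behaviour of derivations under normalisation is the subject of \cite{Sei66}. Differentiating constants to study inseparable base change goes back to Tate \cite{Tat52}, and underlies the foliations of Patakfalvi and Waldron \cite{PW22}. Reid describes the gluing along a curve of cusps by a derivation \cite[Proposition 3.9]{Rei94}, and conductors of geometrically non-normal del Pezzo surfaces are studied in depth in \cite{FS20}. What we add is the embedding above and its use to bound the irregularity.

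In the last section we reprove the second main result of \cite{BM24}.

\begin{theorem}[{\cite[Theorem 1.2]{BM24}}]\label{thm:bdd}
Fix $\varepsilon>0$. Each of the following classes is bounded over $\Spec\mathbb{Z}$:
\begin{enumerate}
\item geometrically integral canonical del Pezzo surfaces;
\item geometrically integral $\varepsilon$-klt del Pezzo surfaces $X$ with $h^1(X,\cO_X)=0$;
\item $\varepsilon$-klt del Pezzo surfaces over fields of characteristic other than $2$, $3$ and $5$.
\end{enumerate}
\end{theorem}

Here we keep the strategy of \cite{BM24}, which comes from Alexeev and Mori \cite{AM04}. In particular, the division of blow-ups into those of large and of small multiplicity is theirs. The saving is that one identity, \eqref{eq:identity}, bounds both the volume and the Picard rank of the minimal resolution. We need no Bertini theorem, no classification of dual graphs, and no separate volume bound or effective very ampleness for canonical surfaces.

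Theorem~\ref{thm:bdd} has since been extended. Bhutani and Das \cite{BD26} removed the condition on $h^1$ in (2). Bhutani, Tanaka and Waldron \cite{BTW26} replaced geometric integrality with a bound on $[k:k^p]$. They also repaired the treatment of the fields of constants of curves in \cite[Proposition 5.11]{BM24}. We account for these fields with a divisor of the form $-K_Z+nF$, as they do.

Section~\ref{sec:prelim} states the results we quote. Theorem~\ref{thm:irr} is proved in Section~\ref{sec:irr}, and Theorem~\ref{thm:bdd} in Section~\ref{sec:bab}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{enumerate}
\item A \emph{del Pezzo surface} over $k$ is a normal projective surface $X$ with $H^0(X,\cO_X)=k$ such that $-K_X$ is an ample $\mathbb{Q}$-Cartier divisor. Dimensions and intersection numbers are taken over the ground field.
\item A class of such surfaces is \emph{bounded} if there is a flat projective morphism of schemes of finite type over $\mathbb{Z}$ from which every member, defined over a field $k$, arises by base change along a $k$-point.
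\item For the normalisation $\nu\colon Y\to V$ of a variety, we put $\cQ=\nu_*\cO_Y/\cO_V$. Its annihilator is the \emph{conductor ideal}, which defines subschemes $D\subset V$ and $C\subset Y$. Omitting $\nu_*$, we have exact sequences
\begin{gather}
0\to\cO_V\to\cO_Y\to\cQ\to0,\label{eq:Y}\\
0\to\cO_D\to\cO_C\to\cQ\to0.\label{eq:C}
\end{gather}
If $V$ is an $(S_2)$ surface, then $\cQ$ has no non-zero subsheaf with finite support.
\item On $\PP(1,1,d)$, where $d\geq1$, we use coordinates $x,y,z$ of weights $1,1,d$, and we put $L=\{x=0\}\simeq\PP^1$.
\end{enumerate}

\subsection{Gorenstein surfaces over algebraically closed fields}

The following is the only result on del Pezzo surfaces used in the proof of Theorem~\ref{thm:irr}.

\begin{theorem}\label{thm:reid}
Let $V$ be an integral projective Gorenstein surface over an algebraically closed field such that $\cO_V(1):=\omega_V^{-1}$ is ample. Put $d=K_V^2$.
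\begin{enumerate}
\item \textup{(\cite[Section 2]{HW81})} If $V$ is normal, then $H^1(V,\cO_V)=0$.
\item \textup{(\cite[0.2 and Theorem 1.1]{Rei94})} If $V$ is not normal, then its normalisation $Y$ is a Hirzebruch surface or some $\PP(1,1,a)$ with $a\geq 1$. The subscheme $C$ is a Weil divisor, and $(C,\cO_C(1))$ is isomorphic to a plane conic. If this conic is a double line, then
\[
Y\simeq\PP(1,1,d),\qquad \nu^*\cO_V(1)\simeq\cO_Y(dL),\qquad C=2L.
\]
\end{enumerate}
\end{theorem}

In (2) we always have $H^1(Y,\cO_Y)=0$. On $Y=\PP(1,1,d)$ we have $H^1(Y,\cO_Y(rL))=0$ for all $r\in\mathbb{Z}$, and
\begin{equation}\label{eq:N}
\cN_r:=\cO_Y(rL)/\cO_Y((r-1)L)\simeq\cO_L(\lfloor r/d\rfloor).
\end{equation}
Indeed, $\cN_r$ corresponds to the graded $\kb[y^d,z]$-module $\bigoplus_n\kb[y,z]_{r+nd}$. This module is free on the generator $y^{r-d\lfloor r/d\rfloor}$, which lies in degree $n=-\lfloor r/d\rfloor$.

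\subsection{Surfaces over arbitrary fields}\label{ss:inputs}

The next results are needed only for Theorem~\ref{thm:bdd}. They are also used in \cite[Section 5]{BM24}, except that Lipman's theorem takes the place of the base point free theorem.

\begin{enumerate}
\item[(a)] A regular projective surface $S$ with $-K_S$ big is obtained by successively blowing up closed points from a regular surface $Z$ that is a Mori fibre space. Thus either $-K_Z$ is ample, or there is a morphism $\pi\colon Z\to B$ onto a regular curve such that $\pi_*\cO_Z=\cO_B$ and $-K_Z$ is $\pi$-ample. In both cases $\rho(Z)\leq2$ \cite[Theorem 1.1]{Tan18}.
\item[(b)] A geometrically integral regular del Pezzo surface has $K^2\leq9$ \cite[Theorem 1.2]{Tan24}.
\item[(c)] Klt surface singularities are rational \cite[Proposition 2.28]{Kol13}. On a resolution of a rational surface singularity, a line bundle of degree zero on all exceptional curves is trivial \cite[Theorem 12.1]{Lip69}.
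\item[(d)] For every polynomial $P$ there is an integer $m>0$ with the following property. If $A$ is an ample Cartier divisor with Hilbert polynomial $P$ on an integral projective surface over an algebraically closed field, then $mA$ is very ample \cite[Theorem 2.1.2]{Kol85}.
\item[(e)] If $p\notin\{2,3,5\}$, a klt del Pezzo surface is geometrically integral and has irregularity zero \cite[Corollary 5.5 and Theorem 5.7]{BT22}.
\end{enumerate}
For $p=0$, statements (b) and (e) are classical.

\section{Bounding the irregularity}\label{sec:irr}

\subsection{Differentiating a constant}

\begin{lemma}\label{lem:der}
Let $X$ be a geometrically integral normal variety over $k$, and let $k'=k(\alpha)$ be a purely inseparable extension of degree $p$. Suppose that $X'=X_{k'}$ is not normal. Let $Y'$ be its normalisation and $\cI$ the conductor ideal. Then there is a non-zero derivation
\[
\delta\colon\cO_{Y'}\longrightarrow(\cO_{Y'}:\cI)/\cO_{Y'}
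\]
that vanishes on $\cO_{X'}$. Here $(\cO_{Y'}:\cI)$ is the sheaf of rational functions $h$ with $h\cI\subset\cO_{Y'}$.
\end{lemma}

\begin{proof}
Consider the $K(X)$-linear derivation $\partial=\partial/\partial\alpha$ of the field $K(X')=\bigoplus_{i=0}^{p-1}K(X)\alpha^i$. It preserves $\cO_{X'}=\bigoplus_{i=0}^{p-1}\cO_X\alpha^i$. For local sections $b\in\cO_{Y'}$ and $c\in\cI$, both $c$ and $cb$ lie in $\cO_{X'}$, so
\[
c\,\partial b=\partial(cb)-b\,\partial c\in\cO_{Y'}.
\]
Hence $\delta(b):=\partial b \bmod \cO_{Y'}$ defines a derivation with the stated target, and it vanishes on $\cO_{X'}$.

Suppose that $\delta=0$, so that $\partial$ preserves $\cO_{Y'}$. Write a local section of $\cO_{Y'}$ as $b=\sum_{i=0}^{m}a_i\alpha^i$, with $a_i\in K(X)$ and $m<p$. Then $m!\,a_m=\partial^mb$ lies in $\cO_{Y'}\cap K(X)$, which equals $\cO_X$ because $X$ is normal. Subtracting $a_m\alpha^m$ and using induction on $m$, we get $b\in\cO_{X'}$. Thus $X'$ is normal, a contradiction.
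\end{proof}

\subsection{The conductor of an irregular del Pezzo surface}

For the rest of this section, $X$ is as in Theorem~\ref{thm:irr}, and we put
\[
q=h^1(X,\cO_X)\geq1,\qquad d=K_X^2.
\]
By Theorem~\ref{thm:reid}(1), $\Xb=X_{\kb}$ is not normal, so $k$ is imperfect. We use the notation $\nu,Y,C,D,\cQ$ for $V=\Xb$, and we twist sheaves by $\cO_{\Xb}(1)=\omega_{\Xb}^{-1}$.

The map $\nu$ is a homeomorphism. Indeed, $X_{k^{\mathrm{sep}}}$ is normal and $K(Y)$ is purely inseparable over its function field. So every local function on $Y$ has a $p^e$-th power that is a local function on $X_{k^{\mathrm{sep}}}$, and hence on $\Xb$.

The next lemma is essentially contained in \cite[Section 4]{Rei94}. In our situation it has a direct proof.

\begin{lemma}\label{lem:cond}
The scheme $D$ is an integral curve, and $\cQ$ is a torsion-free $\cO_D$-module of rank one. We have $(Y,C)=(\PP(1,1,d),2L)$, the map $L\to D$ is the normalisation, and
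\begin{equation}\label{eq:q}
h^0(\cQ(-1))=h^0(\cQ)=h^1(\cO_D)=q.
\end{equation}
\end{lemma}

\begin{proof}
The sheaves $\cO_D\subset\cO_C$ and $\cQ$ are non-zero and of pure dimension one. By \eqref{eq:C}, their Hilbert polynomials add up to that of a conic, so each has leading coefficient $1$. This proves the first assertion.

Since $H^1(\cO_Y)=0$, sequence \eqref{eq:Y} gives $h^0(\cQ)=q$. Since $h^0(\cO_C)=1$ and $h^1(\cO_C)=0$, sequence \eqref{eq:C} gives $h^1(\cO_D)=h^0(\cQ)$.

The conic $C$ is homeomorphic to $D$, so it is irreducible. Suppose that it is smooth. The normalisation $\widetilde D$ of $D$ is then dominated by $C$, so $\widetilde D\simeq\PP^1$. The subsheaf $\cO_{\widetilde D}/\cO_D\subset\cQ$ has finite support and therefore vanishes. This gives $D\simeq\PP^1$, contradicting $q\geq1$. Hence $C$ is a double line, and Theorem~\ref{thm:reid}(2) identifies $(Y,C)$. The map $L\to D$ is birational because $\cO_{\Xb}(1)$ has degree $1$ on $L$.

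Finally, $H^0$ and $H^1$ of $\cO_Y(-dL)$ vanish. Twisting \eqref{eq:Y} and using Serre duality, we get $h^0(\cQ(-1))=h^1(\omega_{\Xb})=q$.
\end{proof}

\begin{proposition}\label{prop:embed}
For some $r\in\{1,2\}$ there is a derivation $\cO_Y\to\cN_r$ with kernel $\cO_{\Xb}$. It induces an injection of $\cO_D$-modules
\[
\cQ\hookrightarrow\cN_r\simeq\cO_L(\lfloor r/d\rfloor).
\]
If $p\neq2$, we can take $r=1$.
\end{proposition}

\begin{proof}
The surface $X$ becomes non-normal over a finite purely inseparable extension of $k$. Write this extension as a tower of steps of degree $p$, and replace $k$ with the last field over which $X$ is normal. This does not change $\Xb$, and now Lemma~\ref{lem:der} applies.

In the notation of that lemma, $\cO_{\Xb}\subsetneq\cO_{Y'}\otimes_{k'}\kb\subset\cO_Y$. Every non-zero subsheaf of $\cQ$ has finite colength by Lemma~\ref{lem:cond}, so $Y\to Y'_{\kb}$ is an isomorphism outside a finite set. As $Y'_{\kb}$ is $(S_2)$, it is normal and equals $Y$. The derivation of Lemma~\ref{lem:der} is $k'$-linear, and conductors and colon ideals commute with flat base change. We obtain a non-zero derivation
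\[
\delta\colon\cO_Y\longrightarrow\cO_Y(2L)/\cO_Y.
\]
It vanishes on $\cO_{\Xb}$, and is therefore $\cO_{\Xb}$-linear.

Let $r\in\{1,2\}$ be minimal such that $\delta$ takes values in $\cO_Y(rL)/\cO_Y$. The induced map $\cQ\to\cN_r$ is non-zero. Both sheaves are torsion-free of rank one on $D$, so the map is injective.

Suppose that $p\neq2$. Let $\eta$ be the generic point of $L$ and $u$ a uniformiser of $\cO_{Y,\eta}$. Then $u^2$ lies in the conductor ideal, so $2u\,\delta(u)=\delta(u^2)=0$. Thus $\delta(u)$ has at most a simple pole. The class of $u$ in $\cO_{C,\eta}$ is a non-zero nilpotent, so it does not lie in the field $\cO_{D,\eta}$. Hence $u$ generates $\cQ_\eta$, and all values of $\delta$ have at most simple poles along $L$. This means that $r=1$.
\end{proof}

\subsection{Counting sections}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
We have seen that $k$ is imperfect, and $\rho(X)\leq\rho(Y)=1$ by Lemma~\ref{lem:cond}. Regard $\cQ$ as a subsheaf of $\cN_r$ by Proposition~\ref{prop:embed}. Then \eqref{eq:q} gives
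\begin{equation}\label{eq:main}
1\leq q=h^0(\cQ(-1))\leq h^0(\cN_r(-1))=\lfloor r/d\rfloor,\qquad\text{so}\qquad qd\leq r\leq2.
\end{equation}
Moreover $\cQ\neq\cN_r$, because $h^0(\cQ)=h^0(\cQ(-1))$ while $h^0(\cN_r)>h^0(\cN_r(-1))$.

Suppose that $p\neq2$. Then $r=1$, so $q=d=1$. The submodule $\cQ(-1)\subsetneq\cO_L$ has a non-zero global section, so it contains the constant $1$ and hence $\cO_D$. Since $\cO_L/\cO_D$ has length $h^1(\cO_D)=1$, we get $\cQ(-1)=\cO_D$. By \eqref{eq:C}, the $\cO_D$-algebra $\cO_C$ is then locally free of rank two, and half its trace splits the inclusion $\cO_D\subset\cO_C$. This is impossible, because $H^1(\cO_D)\neq0$ and $H^1(\cO_C)=0$.

Hence $p=2$, and by \eqref{eq:main} it remains to exclude $q=2$. In that case $r=2$ and $d=1$, and $\cQ(-1)\subsetneq\cO_L(1)$ contains all global sections of $\cO_L(1)$. Derivations kill squares, so $\cO_{\Xb}$ contains all squares of $\cO_Y$ by Proposition~\ref{prop:embed}. Therefore $\cO_D$ contains all squares of $\cO_L$. On each standard affine chart of $L$ we have $\kb[t]=\kb[t^2]\oplus\kb[t^2]\,t$, so the global sections generate $\cO_L(1)$ as an $\cO_D$-module. Thus $\cQ(-1)=\cO_L(1)$, a contradiction.
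\end{proof}

\section{Boundedness of $\varepsilon$-klt del Pezzo surfaces}\label{sec:bab}

After decreasing $\varepsilon$, we may assume that $n:=2/\varepsilon$ is an integer greater than $2$. Let $X$ be a geometrically integral $\varepsilon$-klt del Pezzo surface over $k$. We first bound $K_X^2$ and the Cartier index of $K_X$ in terms of $n$. For this we may assume that $k$ is separably closed.

Let $f\colon S\to X$ be the minimal resolution, and write
\[
N:=-f^*K_X=-(K_S+\Delta).
\]
Then $N$ is nef and big, and $\Delta$ is $f$-exceptional with coefficients in $[0,1-\varepsilon]$. Let $g\colon S\to Z$ be the morphism to a Mori fibre space given by \ref{ss:inputs}(a). The divisor $g_*N=-(K_Z+g_*\Delta)$ is again nef and big. Write $\Delta=\Delta'+\Delta''$, where $\Delta''$ collects the components contracted by $g$.

\subsection{Estimates on the Mori fibre space}

For an integral curve $\Gamma$ on $S$ or $Z$, put $d_\Gamma=h^0(\Gamma,\cO_\Gamma)$. This number divides the degree of every line bundle on $\Gamma$. Let $K$ be the canonical divisor of the surface, and let $b$ be the coefficient of $\Gamma$ in $\Delta$ or $g_*\Delta$ respectively. Adjunction and nefness give
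\[
K\cdot\Gamma+\Gamma^2\geq-2d_\Gamma,\qquad K\cdot\Gamma+b\,\Gamma^2\leq0.
\]
Subtracting, and using $1-b\geq\varepsilon$, we obtain
\begin{equation}\label{eq:curves}
-\Gamma^2\leq n\,d_\Gamma,\qquad\text{and then}\qquad K\cdot\Gamma\leq-b\,\Gamma^2<n\,d_\Gamma.
\end{equation}

\begin{lemma}\label{lem:Z}
We have $K_Z^2\leq9$ and $K_S\cdot\Delta'\leq n(2n+9)$.
\end{lemma}

\begin{proof}
We show that $K_Z^2\leq 9$, and that $Z$ carries a divisor $A$ of positive degree on every curve with $-K_Z\cdot A\leq2n+9$. If $-K_Z$ is ample, take $A=-K_Z$ and use \ref{ss:inputs}(b).

Otherwise we have a fibration $\pi\colon Z\to B$. The curve $B$ is geometrically integral because $Z$ is, so it has a $k$-point. Let $F$ be the fibre over this point. The generic fibre is a conic, so $K_Z\cdot F=-2$. Put $A=-K_Z+nF$. This divisor is positive on vertical curves. It is positive on a horizontal curve $\Gamma$ by \eqref{eq:curves}, since $F\cdot\Gamma\geq d_\Gamma$.

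As $-K_Z$ is big but not ample, Nakai's criterion gives an integral curve $\Gamma$ with $K_Z\cdot\Gamma\geq0$. It is horizontal, so $m:=F\cdot\Gamma\geq d_\Gamma$. The divisor $mK_Z+2\Gamma$ is orthogonal to $F$, so its square is at most $0$ by the Hodge index theorem. Therefore
\[
m^2K_Z^2\leq-4mK_Z\cdot\Gamma-4\Gamma^2\leq-4(K_Z+\Gamma)\cdot\Gamma\leq8d_\Gamma\leq 8m.
\]
Hence $K_Z^2\leq8$ and $-K_Z\cdot A=K_Z^2+2n\leq2n+8$.

In either case, every component $\Gamma$ of $\Delta'$ satisfies $g^*A\cdot\Gamma>0$, and so $g^*A\cdot\Gamma\geq d_\Gamma$. By \eqref{eq:curves} and the inequality $A\cdot g_*N\geq0$, we conclude that
\[
K_S\cdot\Delta'\leq n\,A\cdot g_*\Delta\leq-n\,A\cdot K_Z\leq n(2n+9).\qedhere
\]
\end{proof}

\subsection{Bounds on the volume and the index}

\begin{proposition}\label{prop:bounds}
Put $c=9+n(2n+9)$ and $R=2+2^nnc$. Then $K_X^2\leq c$ and $\rho(S)\leq R$, and $\ell K_X$ is Cartier for some positive integer $\ell\leq n^R$.
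\end{proposition}

\begin{proof}
Factor $g$ as $S=S_s\to\dots\to S_0=Z$, where $S_j\to S_{j-1}$ blows up a closed point $P_j$ of degree $d_j$. Write $E_j$ for its exceptional curve and for the strict transforms of that curve, and $e_j$ for its total transform on $S$. On each $S_j$, the curves $E_i$ form a simple normal crossing divisor. Write $\Delta''=\sum_j(1-a_j)E_j$, so that $\varepsilon\leq a_j\leq1$, and put
\[
\Theta:=N+\Delta'=-(K_S+\Delta''),\qquad \mu_j:=(\Theta\cdot e_j)/d_j.
\]
We compute $\mu_j$ by pushing $\Theta$ forward to $S_j$ and intersecting with $E_j$. The first expression for $\Theta$ shows that $\mu_j\geq0$. The second gives
\begin{equation}\label{eq:mu}
\mu_j=2-a_j-\sum_{i<j,\;P_j\in E_i}(1-a_i).
\end{equation}

Now compute $K_S\cdot\Theta$ in two ways. Since $K_S=g^*K_Z+\sum e_j$ and $g_*\Theta=-K_Z$, it equals $-K_Z^2+\sum d_j\mu_j$. Since $K_S\cdot N=-K_X^2$, it also equals $-K_X^2+K_S\cdot\Delta'$. By Lemma~\ref{lem:Z},
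\begin{equation}\label{eq:identity}
K_X^2+\sum_jd_j\mu_j=K_Z^2+K_S\cdot\Delta'\leq c.
\end{equation}
Thus $K_X^2\leq c$, and at most $nc$ indices satisfy $\mu_j\geq1/n$. Call these indices \emph{large}.

Suppose that $j$ is not large. If $P_j$ lay on at most one $E_i$, then \eqref{eq:mu} would give $\mu_j\geq\varepsilon=2/n$. So $P_j\in E_i\cap E_{i'}$ with $i'<i<j$, and
\[
a_j=a_i+a_{i'}-\mu_j>a_i+1/n.
\]
Call $i$ the \emph{parent} of $j$. An index $i$ is the parent of at most two indices: on $S_i$, the curve $E_i$ meets the earlier curves in at most two points, and blowing up such a point separates the two curves through it. As all $a_j$ lie in $(0,1]$, passing repeatedly to the parent leads to a large index in fewer than $n$ steps. Hence $s\leq 2^nnc$, and $\rho(S)\leq R$.

The index is now bounded by the usual determinant estimate. Let $\Gamma_1,\dots,\Gamma_h$ be the $f$-exceptional curves, so that $h\leq R$. The coefficients of $\Delta=\sum b_i\Gamma_i$ solve the linear system
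\[
\sum_i\frac{-\Gamma_i\cdot\Gamma_j}{d_{\Gamma_j}}\,b_i=\frac{K_S\cdot\Gamma_j}{d_{\Gamma_j}}\qquad(1\leq j\leq h),
\]
in which all the fractions are integers. Let $\ell$ be its determinant. The matrix $(-\Gamma_i\cdot\Gamma_j)$ is positive definite, so Hadamard's inequality and \eqref{eq:curves} give
\[
0<\ell\leq\prod_j\frac{-\Gamma_j^2}{d_{\Gamma_j}}\leq n^R.
\]
By Cramer's rule, $\ell f^*K_X=\ell(K_S+\Delta)$ is an integral divisor. It has degree zero on every $\Gamma_j$, so $\ell K_X$ is Cartier by \ref{ss:inputs}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Every surface $X$ in the three classes is geometrically integral and $\varepsilon$-klt, and satisfies $h^1(X,\cO_X)\leq1$. For class (3) this is \ref{ss:inputs}(e). In class (1) we have $\Delta=0$, so $K_X$ is Cartier by \ref{ss:inputs}(c), and Theorem~\ref{thm:irr} applies.

Put $m=(n^R)!$. By Proposition~\ref{prop:bounds}, $-mK_X$ is an ample Cartier divisor, and $m^2K_X^2$ is a positive integer not exceeding $m^2c$. The singularities of $X$ are rational and $h^2(X,\cO_X)=h^0(X,K_X)=0$. Riemann--Roch on $S$ therefore gives
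\[
\chi(X,\cO_X(-tmK_X))=1-h^1(X,\cO_X)+\tfrac12\,tm(tm+1)K_X^2,
\]
so only finitely many Hilbert polynomials occur. By \ref{ss:inputs}(d), a fixed multiple $H$ of $-mK_X$ is very ample on $X_{\kb}$, and hence on $X$. As $X_{\kb}$ is integral, $h^0(X,H)\leq H^2+2$.

Thus all these surfaces embed in a projective space of fixed dimension, with finitely many Hilbert polynomials. The universal family over the corresponding Hilbert schemes over $\mathbb{Z}$ bounds them.
\end{proof}

\end{document}
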